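\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}

\title{$T$-partitions and segmented permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\newcommand{\h}{\mathbf{H}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\WQSym}{\mathbf{WQSym}}
\newcommand{\shuffle}{\mathbin{{\sqcup}\mkern-3mu{\sqcup}}}

\begin{document}

\maketitle

ABSTRACT. Foissy and Malvenuto extended Stanley's decomposition of $P$-partitions to finite topologies, and derived from it an isomorphism
between the shuffle and the quasi-shuffle Hopf algebras of packed words. We give a short, self-contained proof of their theorem.
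Its combinatorial part rests on a single lemma, which says that going up in their order on packed words amounts to inserting bars in a permutation.
In the algebraic part, the morphism of linear extensions is obtained as the leading term of the morphism of $T$-partitions.\\

AMS CLASSIFICATION. 16T05, 06A11, 05A05.

\tableofcontents

\section*{Introduction}

A theorem of Stanley \cite{Stanley} splits the $P$-partitions of a labelled poset into disjoint families, one for each linear extension.
In \cite{FM}, Foissy and Malvenuto replace the poset by a topology $\T$ on $[n]=\{1,\ldots,n\}$, or equivalently by a preorder.
They attach to it two sets of packed words: the set $\P_s(\T)$ of strict $T$-partitions and the set $\L(\T)$ of linear extensions.
Their main result is that, for a suitable partial order on packed words,
$$\P_s(\T)=\bigsqcup_{f\in \L(\T)}\{g\mid g\leq f\}.$$
It has the following algebraic form. Finite topologies span a Hopf algebra $\h_\TT$. Summing linear extensions gives a Hopf algebra morphism $L$,
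and summing generalized $T$-partitions, with weights depending on a triple of scalars $q$, gives a Hopf algebra morphism $\Gamma_q$.
The triangle
$$\xymatrix{&\h_\TT\ar[ld]_{L}\ar[rd]^{\Gamma_q}&\\
(\WQSym,\shuffle,\Delta)\ar@{-->}[rr]_{\varphi_q}&&(\WQSym,.,\Delta)}$$
can be completed exactly when $q$ is $(1,0,0)$ or $(0,1,0)$, and $\varphi_q$ is then a Hopf algebra isomorphism
\cite[Proposition 19, Corollary 20, Proposition 21]{FM}. Moreover, the order on packed words is a disjoint union of Boolean lattices \cite[Theorem 23]{FM}.\\

We reprove all these statements, over any field, without using any result of \cite{FM}. The proof given there is the only one we know for arbitrary topologies.
It builds $f$ from $g$, and checks inclusion, uniqueness and existence separately, condition by condition.
The Boolean structure comes afterwards, from an independent and longer argument with an inductively defined bijection,
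and $\Gamma_q$ and $L$ are each given their own proof. Two observations remove most of this work.
\begin{enumerate}
\item Write the blocks of $g$ one after the other, each in increasing order, with bars between them.
The words $f\geq g$ are those obtained by inserting further bars (lemma \ref{bars}). The Boolean structure is then visible (theorem \ref{boolean}),
and so is the decomposition (theorem \ref{decomposition}): there is at most one way to cut a list into the equivalence classes of $\T$.
One of the two conditions defining strict $T$-partitions says that the cut is possible, and the other one says that it gives a linear extension.
\item For the number of distinct letters, $L$ is the leading term of $\Gamma_q$, and $\shuffle$ is the leading term of the usual product.
So $L$ is a morphism because $\Gamma_q$ is one (proposition \ref{morphisms}), and $\varphi_q$ is unitriangular (theorem \ref{factorization}).
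\end{enumerate}

The tools are not new. Sorting positions by value and breaking ties by label is Stanley's own argument for posets, see \cite[Section 2]{Gessel};
the same lexicographic order is used by Foissy \cite[Section 5.2.2]{Foissy} to generalize $P$-partitions to combinatorial twisted bialgebras.
Segmented permutations, ordered by insertion of bars, are taken from Novelli and Thibon \cite{NT}.
This order and its Boolean components appear in the work of Bergeron and Zabrocki \cite{BZ}, who also give the shuffle rule
for the basis $\varphi_{(1,0,0)}(f)$, their basis $\mathbf{Q}$. Our contribution is to derive the theorem on topologies from this description,
with no further construction. The splitting of a word used for the coproduct of $\Gamma_q$, the transfer of the Hopf structure through $L$,
and the idea of testing $q$ on small topologies are as in \cite{FM}.\\

Section 1 contains the definitions. The order on packed words is described in section 2. The decomposition and its algebraic form are proved in section 3.\\

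{\bf Notations.} Scalars belong to a field $\K$, on which no assumption is made, and $0^0=1$. The cardinality of a set $I$ is written $\sharp I$.

\section{Reminders}

\subsection{Packed words}

A packed word of length $n$ is a surjection $f:[n]\longrightarrow [p]$, written $(f(1)\ldots f(n))$. We put $\max(f)=p$,
and call $f^{-1}(1),\ldots,f^{-1}(p)$ the \emph{blocks} of $f$. For $I\subseteq [n]$, let $f_I$ be the packed word obtained by keeping the letters
in the positions of $I$ and renumbering their values increasingly.

Packed words form a basis of the space $\WQSym$. If $f'$ and $f''$ have lengths $m$ and $n-m$, then $f'.f''$ is the sum of the packed words $f$ of length $n$
with $f_{[m]}=f'$ and $f_{[n]\setminus [m]}=f''$. The product $f'\shuffle f''$ retains the terms in which these two parts of $f$ have no letter in common,
that is, the terms with $\max(f)=\max(f')+\max(f'')$. The coproduct is
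$$\Delta(f)=\sum_{k=0}^{\max(f)} f_{\{i\,\mid\, f(i)\leq k\}}\otimes f_{\{i\,\mid\, f(i)>k\}}.$$

\begin{defi}\label{order}
For packed words $f,g$ of length $n$, we write $g\leq f$ when, for all $i,j\in [n]$:
\begin{itemize}
\item $f(i)\leq f(j)$ implies $g(i)\leq g(j)$;
\item $f(i)<f(j)$ and $i>j$ imply $g(i)<g(j)$.
\end{itemize}
The relation $\leq'$ is defined in the same way, with $i<j$ in place of $i>j$.
\end{defi}

The definition in \cite{FM} also asks that $f(i)=f(j)$ imply $g(i)=g(j)$, which follows from the first condition.

\subsection{Finite topologies}

A topology $\T$ on $[n]$ is identified with its preorder $\leq_\T$; the open sets are the subsets $O$ such that $i\in O$ and $i\leq_\T j$ imply $j\in O$.
We write $i\sim_\T j$ if $i\leq_\T j\leq_\T i$, and $i<_\T j$ if $i\leq_\T j$ and $i\not\sim_\T j$. The equivalence classes of $\sim_\T$ are called
the \emph{classes} of $\T$. For $I\subseteq [n]$, let $\T_I$ be the preorder induced on $I$, carried to $[\sharp I]$ by the increasing bijection.
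A packed word $f$ defines a topology $\T_f$, in which $i\leq_{\T_f} j$ means $f(i)\leq f(j)$.

The topologies on the sets $[n]$, $n\geq 0$, form a basis of the space $\h_\TT$. If $\T'$ and $\T''$ are topologies on $[m]$ and $[n-m]$,
then $\T'.\T''$ is the disjoint union of the preorder $\T'$ on $[m]$ and of the preorder $\T''$ shifted to $[n]\setminus [m]$. The coproduct is
$$\Delta(\T)=\sum_{O\text{ open}}\T_{[n]\setminus O}\otimes \T_O.$$
Both iterated coproducts of $\T$ are the sum of $\T_{[n]\setminus O_2}\otimes \T_{O_2\setminus O_1}\otimes \T_{O_1}$ over the open sets $O_1\subseteq O_2$.
An open set of $\T'.\T''$ is the union of an open set of each factor, so $\Delta$ is multiplicative.
Thus $\h_\TT$ is a graded connected bialgebra, hence a Hopf algebra.

\subsection{$T$-partitions and linear extensions}

For a topology $\T$ on $[n]$ and a packed word $g$ of length $n$, we put:
\begin{align*}
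\ell_1(g)&=\sharp\{(i,j)\mid i<j,\ i<_\T j,\ g(i)=g(j)\},\\
\ell_2(g)&=\sharp\{(i,j)\mid i>j,\ i<_\T j,\ g(i)=g(j)\},\\
\ell_3(g)&=\sharp\{(i,j,k)\mid i<j<k,\ i\sim_\T k,\ i\not\sim_\T j,\ g(i)=g(j)=g(k)\}.
\end{align*}

\begin{defi}
\begin{enumerate}
\item The set $\P(\T)$ of generalized $T$-partitions consists of the packed words $g$ such that $i\leq_\T j$ implies $g(i)\leq g(j)$.
Such a word is constant on each class.
\item The set $\P_s(\T)$ of strict $T$-partitions consists of the $g\in \P(\T)$ with $\ell_2(g)=\ell_3(g)=0$.
\item The set $\L(\T)$ of linear extensions consists of the $f\in \P(\T)$ whose blocks are the classes of $\T$.
\item For $q=(q_1,q_2,q_3)\in \K^3$, the linear maps $\Gamma_q,L:\h_\TT\longrightarrow \WQSym$ are given by
$$\Gamma_q(\T)=\sum_{g\in \P(\T)}q_1^{\ell_1(g)}q_2^{\ell_2(g)}q_3^{\ell_3(g)}\,g,\qquad L(\T)=\sum_{f\in \L(\T)}f.$$
The coefficient of a packed word $g$ in $\Gamma_q(\T)$ is denoted by $w(\T,g)$.
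\end{enumerate}
\end{defi}

Observe that $\Gamma_{(1,0,0)}(\T)$ is the sum of the strict $T$-partitions, and that $\L(\T_f)=\{f\}$.

\section{The order on packed words}

\subsection{Inserting bars}

Let $g$ be a packed word of length $n$. Its \emph{segmented permutation} $S(g)$ is the list of the blocks $g^{-1}(1),g^{-1}(2),\ldots$,
each written in increasing order, with a bar between two consecutive blocks. It determines $g$.
We write $i\prec_g j$ if $i$ stands to the left of $j$ in $S(g)$. Thus, for $i\neq j$:
\begin{equation}\label{reading}
i\prec_g j\quad \Longleftrightarrow\quad g(i)\leq g(j),\text{ with a strict inequality if }i>j.
\end{equation}

\begin{lemma}\label{bars}
We have $g\leq f$ if, and only if, $S(f)$ is obtained from $S(g)$ by inserting bars (possibly none).
\end{lemma}

\begin{proof}
By (\ref{reading}), definition \ref{order} reads:
$$\text{(a)}\ \ f(i)=f(j)\Longrightarrow g(i)=g(j);\qquad \text{(b)}\ \ f(i)<f(j)\Longrightarrow i\prec_g j.$$
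When (a) holds, $\prec_f$ and $\prec_g$ both induce the usual order on each block of $f$, so (b) is equivalent to the equality of $\prec_f$ and $\prec_g$.
When these two orders are equal, (a) says that every bar of $S(g)$ is a bar of $S(f)$.
\end{proof}

{\bf Example.} For $g=(21213)$, we have $S(g)=24|13|5$. The words $f\geq g$ correspond to $24|13|5$, $2|4|13|5$, $24|1|3|5$ and $2|4|1|3|5$.
They are $(21213)$, $(31324)$, $(21314)$ and $(31425)$.

\subsection{Boolean structure}

The standardization $Std(f)$ is the permutation which sends $i$ to its place in the list $S(f)$.
Following \cite{FM}, let $M(f)$ be the set of the $i$ such that $f(i)<\max(f)$, $i$ is the largest element of its block,
and $i$ is smaller than all the elements of the next block. These are the entries of $S(f)$ followed by a bar and then by a larger entry.

\begin{theo}\label{boolean}
The map $f\mapsto (Std(f),M(f))$ is a bijection from the packed words of length $n$ to the pairs $(\sigma,I)$ with $\sigma\in \Sym_n$ and $I\subseteq M(\sigma)$.
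Moreover, $g\leq f$ if, and only if, $Std(g)=Std(f)$ and $M(g)\subseteq M(f)$.
So the words of standardization $\sigma$ form a Boolean lattice with $2^{\sharp M(\sigma)}$ elements, and the poset is the disjoint union of these lattices.
\end{theo}

\begin{proof}
A word $f$ with $Std(f)=\sigma$ is a choice of bars in the list $\sigma^{-1}(1)\ldots \sigma^{-1}(n)$ which leaves increasing segments.
A bar is therefore compulsory after an entry followed by a smaller one. It is optional after an entry followed by a larger one, that is, after an element of $M(\sigma)$,
and $M(f)$ records which optional bars are present. This is the bijection, and the description of the order is lemma \ref{bars}.
\end{proof}

\section{Decomposition of $T$-partitions}

\subsection{Cutting into classes}

\begin{theo}\label{decomposition}
For every topology $\T$ on $[n]$:
$$\P_s(\T)=\bigsqcup_{f\in \L(\T)}\{g\mid g\leq f\}.$$
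\end{theo}

\begin{proof}
All the words on either side are constant on the classes of $\T$, so we fix a packed word $g$ with this property.
By lemma \ref{bars}, there is at most one $f\geq g$ whose blocks are the classes, and there is one exactly when each class occupies consecutive places in $S(g)$.
Each class lies in a block of $g$, and this block is listed increasingly. Hence $f$ exists if, and only if, $\ell_3(g)=0$.

Suppose that $f$ exists. It is a linear extension if, and only if, $i\prec_g j$ whenever $i<_\T j$, since its blocks are the classes, taken in the order of $S(g)$.
By (\ref{reading}), this means that $g\in \P(\T)$ and $\ell_2(g)=0$.
\end{proof}

{\bf Example.} Let $\T$ have the classes $\{1,3\}$, $\{2\}$, $\{4\}$, $\{5\}$, with $1,3<_\T 4$ and $5<_\T 2$. The three words below are in $\P(\T)$.
$$\begin{array}{|c|c|c|l|}
\hline g&S(g)&S(f)&\\
\hline (12111)&1345|2&13|4|5|2&g\text{ is strict, and }f=(14123)\in \L(\T)\\
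\hline (12112)&134|25&13|4|2|5&\ell_2(g)=1,\text{ and }f\notin \L(\T)\\
\hline (22231)&5|123|4&\text{none}&\ell_3(g)=1\\
\hline
\end{array}$$

{\bf Remarks.} \begin{enumerate}
\item Taking $\T=\T_f$ gives $\{g\mid g\leq f\}=\P_s(\T_f)$. So $\P_s(\T)$ is also the disjoint union of the $\P_s(\T_f)$, $f\in \L(\T)$.
\item Reversing the usual order of the positions $1,\ldots,n$ exchanges $\ell_1$ with $\ell_2$ and $\leq$ with $\leq'$.
It does not affect $\ell_3$, $\P(\T)$ or $\L(\T)$. Hence the theorem also gives
\begin{equation}\label{mirror}
\{g\in \P(\T)\mid \ell_1(g)=\ell_3(g)=0\}=\bigsqcup_{f\in \L(\T)}\{g\mid g\leq' f\}.
\end{equation}
\end{enumerate}

\subsection{The morphisms $\Gamma_q$ and $L$}

\begin{prop}\label{morphisms}
The maps $\Gamma_q:\h_\TT\longrightarrow (\WQSym,.,\Delta)$, for any $q\in \K^3$, and $L:\h_\TT\longrightarrow (\WQSym,\shuffle,\Delta)$
are surjective morphisms of graded Hopf algebras.
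\end{prop}

\begin{proof}
Both maps preserve the degree $n$, the unit and the counit.\\

{\it First step: the map $\Gamma_q$.} Let $[n]=I\sqcup J$. We claim that
\begin{equation}\label{split}
w(\T,g)=w(\T_I,g_I)\,w(\T_J,g_J)
\end{equation}
in each of the following situations:
\begin{itemize}
\item[(i)] $I=[m]$, and no element of $I$ is comparable in $\T$ with an element of $J$;
\item[(ii)] $J$ is open, and $g(i)<g(j)$ for all $i\in I$, $j\in J$.
\end{itemize}
In both, the condition defining $\P(\T)$ is automatic for pairs meeting $I$ and $J$. Moreover, any pair or triple counted by $\ell_1$, $\ell_2$ or $\ell_3$
lies in $I$ or in $J$: in (i) because its two extreme elements are comparable and $I$, $J$ are intervals, in (ii) because $g$ is constant on it. This proves (\ref{split}).

Case (i) says that $g$ has the same coefficient in $\Gamma_q(\T'.\T'')$ and in $\Gamma_q(\T').\Gamma_q(\T'')$.
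For the coproduct, a packed word $g$ together with an integer $0\leq k\leq \max(g)$ amounts to an arbitrary subset $J=\{i\mid g(i)>k\}$, with complement $I$,
together with two arbitrary packed words $u=g_I$ and $v=g_J$ of lengths $\sharp I$ and $\sharp J$.
If $J$ is not open, then $w(\T,g)=0$. If it is open, we are in case (ii). So
$$\Delta\circ \Gamma_q(\T)=\sum_{J\text{ open}}\ \sum_{u,v}w(\T_I,u)\,w(\T_J,v)\ u\otimes v=(\Gamma_q\otimes \Gamma_q)\circ \Delta(\T).$$

{\it Second step: leading terms.} Define the \emph{rank} of a topology as its number of classes, and the rank of a packed word as its number of blocks;
ranks add in tensor products. A word of $\P(\T)$ is constant on the classes, so its rank is at most that of $\T$.
Equality holds exactly for linear extensions, on which $\ell_1$, $\ell_2$ and $\ell_3$ vanish. Hence
\begin{equation}\label{leading}
\Gamma_q(\T)=L(\T)+\text{words of rank smaller than that of }\T.
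\end{equation}
Likewise, $f'.f''$ is $f'\shuffle f''$ plus words of smaller rank. The product of $\h_\TT$ and both coproducts preserve the rank, open sets being unions of classes.
Keeping the terms of top rank in the two identities of the first step, we get
$$L(\T'.\T'')=L(\T')\shuffle L(\T''),\qquad \Delta\circ L(\T)=(L\otimes L)\circ \Delta(\T).$$

Finally, $L(\T_f)=f$, so $L$ is surjective, and so is $\Gamma_q$ by (\ref{leading}) and induction on the rank.
The two targets thus inherit the axioms of a graded connected bialgebra from $\h_\TT$, and are Hopf algebras.
\end{proof}

\subsection{Factorization}

\begin{theo}\label{factorization}
Let $q\in \K^3$. A linear map $\varphi_q:\WQSym\longrightarrow \WQSym$ with $\varphi_q\circ L=\Gamma_q$ exists if, and only if, $q$ is $(1,0,0)$ or $(0,1,0)$.
It is then unique, it is given by
$$\varphi_{(1,0,0)}(f)=\sum_{g\leq f}g,\qquad \varphi_{(0,1,0)}(f)=\sum_{g\leq' f}g,$$
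and it is a Hopf algebra isomorphism from $(\WQSym,\shuffle,\Delta)$ to $(\WQSym,.,\Delta)$.
\end{theo}

\begin{proof}
The two displayed maps satisfy $\varphi_q\circ L=\Gamma_q$, by theorem \ref{decomposition} and by (\ref{mirror}).

Now let $\varphi_q$ be any linear map with $\varphi_q\circ L=\Gamma_q$. Evaluating at $\T_f$ gives $\varphi_q(f)=\Gamma_q(\T_f)$.
So $\varphi_q$ is unique, and by (\ref{leading}) it is unitriangular, hence bijective.
It is a Hopf algebra morphism because $L$ and $\varphi_q\circ L$ are, and $L$ is surjective.

It remains to determine $q$. For every $\T$, the coefficient of the constant word in $\Gamma_q(\T)=\varphi_q\circ L(\T)$ gives
$$w(\T,(1\ldots 1))=\sum_{f\in \L(\T)}w(\T_f,(1\ldots 1)).$$
For the discrete topology on $[n]$, the left side is $1$, and a permutation with $r$ inversions contributes $q_1^{\binom{n}{2}-r}q_2^r$ to the right side.
The cases $n=2$ and $n=3$ read
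$$1=q_1+q_2,\qquad 1=q_1^3+2q_1^2q_2+2q_1q_2^2+q_2^3=(q_1+q_2)^3-q_1q_2(q_1+q_2).$$
So $q_1q_2=0$, and $(q_1,q_2)$ is $(1,0)$ or $(0,1)$. The topology with two incomparable classes $\{1,3\}$ and $\{2\}$
has the linear extensions $(121)$ and $(212)$, and it gives $q_3=2q_1q_2q_3=0$.
\end{proof}

\end{document}
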